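\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Qbar{\overline{\Q}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\eps{\varepsilon}
\def\Gal{\mathrm{Gal}}
\def\Cl{\mathrm{Cl}}
\def\Nm{\mathrm{N}}

\title[Class groups of successive quadratic fields]
{Simultaneous class number divisibility for successive quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the version of Iizuka's conjecture in which the radicand is a
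rational number. For all $N$ and $m$ there are infinitely many tuples
$$\Q(\sqrt{D}),\ \Q(\sqrt{D+1}),\ \ldots,\ \Q(\sqrt{D+m}) \qquad (D\in\Q)$$
of real quadratic fields whose class groups all contain $\Z/N\Z$, and
infinitely many such tuples of imaginary quadratic fields whose class groups
all contain $(\Z/N\Z)^2$. For imaginary fields and divisibility by $5$ we also
treat integral radicands. In that case we prove the conjecture of
Krishnamoorthy and Muneeswaran on arithmetic progressions of every length, and
we prove Iizuka's conjecture for $m=2$ and, subject to Schinzel's
Hypothesis~H, for all $m$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For a rational number $d$ that is not a square, write $\Cl(d)$ for the ideal
class group of $\Q(\sqrt d)$ and $h(d)$ for its order. For a positive integer
$N$, let $\cY_N$ be the set of nonsquare $d\in\Q$ such that $\Cl(d)$ has a
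subgroup isomorphic to
$$
\Z/N\Z \quad\text{if $d>0$}, \qquad\qquad (\Z/N\Z)^2 \quad\text{if $d<0$}.
$$
Nagell \cite{Nagell} found infinitely many imaginary quadratic fields with
class number divisible by $N$. In \cite{Yamamoto}, Yamamoto showed that
$\cY_N$ gives rise to infinitely many fields of each signature. The real case
was also proved by Weinberger \cite{Weinberger}.

Iizuka conjectured in \cite{Iizuka18} (see Conjecture 1.1 of \cite{Iizuka26})
that for every prime $\ell$ and every $m\ge1$ there are infinitely many tuples
of real, and of imaginary, quadratic fields
\begin{equation}
\label{run}
\Q(\sqrt{D}),\ \Q(\sqrt{D+1}),\ \ldots,\ \Q(\sqrt{D+m})
\end{equation}
with $D\in\Z$ and with all class numbers divisible by $\ell$. Genus theory
gives the case $\ell=2$. The case $m=1$ follows from Theorem 1.2 of Xie and
Chao \cite{XieChao} for imaginary fields, and from Theorem 1.2 of
\cite{Iizuka26} for real fields. The question with $D\in\Q$ goes back to
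Iizuka, Konomi, and Nakano \cite{IKN16,IKN21}, who used elliptic curves to
treat the pairs $\Q(\sqrt D)$, $\Q(\sqrt{aD+b})$ for $\ell=3$, $5$, and $7$.

Longer tuples have been constructed for special sets of shifts, for example in
\cite{ChatMuth,Hoque,BCH}. In Theorem 3 of \cite{OuyangSong}, Ouyang and Song
obtained divisibility by any odd $N$ for the imaginary fields
$\Q(\sqrt{D+j^2})$, $0\le j\le m$. These radicands include arithmetic
progressions of length three, but none of length four. As a weak form of
Iizuka's conjecture, Krishnamoorthy and Muneeswaran (Conjecture 2.3 of
\cite{KM}) asked, for odd $N$ and any $m$, for an infinite family of
progressions $D,D+b,\ldots,D+mb$ of integers, with $b$ fixed, along which all
the class numbers are divisible by $N$.

In this paper we settle the problem with $D\in\Q$, for every $N$, every $m$,
and both signatures. We show (\S\ref{rational}) that Yamamoto's theorem holds
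simultaneously for any finite set of shifts: if $a_1,\ldots,a_m\in\Q$ and $S$
is a finite set of places of $\Q$, then
$$
\{D\in\Q : D+a_i\in\cY_N \text{ for every $i$}\}
\quad\text{is dense in}\quad \prod_{v\in S}\Q_v .
$$
In particular the integers in $\cY_N$ of either sign contain arbitrarily long
arithmetic progressions.

The numbers $D$ in this theorem have denominators, and we do not prove
Iizuka's conjecture with $D\in\Z$ in general. For imaginary fields and
$\ell=5$, however, a twisted form of the construction produces integers. It
proves the case $m=2$ of Iizuka's conjecture (\S\ref{five}) and the conjecture
of Krishnamoorthy and Muneeswaran for every $m$ (\S\ref{progressions}).
Subject to Hypothesis H, it proves Iizuka's conjecture for these fields for
every $m$.

The method (\S\ref{method}) is to put $D=e+U^2$, where $(U,V)$ runs over a
conic $U^2-V^2=4\gamma^2$. Each $D+a_i$ is then a square plus a constant in
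two different ways, and each way gives an element of $\Q(\sqrt{D+a_i})$. For
every $i$, the zeros and poles of these elements lie over the same two points
of the conic. One cover of genus zero, branched at those two points, therefore
makes all the elements generate $n$-th powers of ideals, apart from finitely
many primes which are handled by congruences.

Several ingredients come from earlier work. Using two elements in order to get
past the fundamental unit is Yamamoto's idea. Our elements are modelled on the
units of Richaud and Degert \cite{Degert}. Cherubini, Fazzari, Granville,
Kala, and Yatsyna \cite{CFGKY} used such units in several fields
$\Q(\sqrt{U^2+j})$ at once to find consecutive fields with large class
numbers. For the use of Hilbert's irreducibility theorem to prove that ideal
classes are independent, see Levin \cite{Levin} and Bilu and Gillibert
\cite{BG}. The link between Fibonacci numbers $F_M$, units of cyclic quartic
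fields, and divisibility by $5$ is due to Kishi \cite{Kishi} and to Aoki and
Kishi \cite{AokiKishi}, who treated the radicands $-F_M$, $2-F_M$, and
$5(2-F_M)$.

\section{Constructing ideal classes}
\label{method}

If $w$ and $U$ lie in a field of characteristic zero and $w^2\ne U^2$, put
$$
\eps(w,U)=\frac{w+U}{w-U}.
$$
Changing the sign of $w$ or of $U$ replaces this element by its inverse. Its
valuations are given by an elementary lemma.

\begin{lem}
\label{val}
Suppose $v$ is a discrete valuation on a field containing $w$ and $U$, and
$\lambda=w^2-U^2\ne0$. Then
$$
|v(\eps(w,U))|=\max\{0,-v(4U^2/\lambda)\}.
$$
\end{lem}

\begin{proof}
With $\eps=\eps(w,U)$ we have $\eps+\eps^{-1}-2=4U^2/\lambda$. The left side
has nonnegative valuation if $v(\eps)=0$, and has valuation $-|v(\eps)|$
otherwise.
\end{proof}

\begin{cor}
\label{power}
Suppose $w$ and $U$ lie in a number field $L$, and $\lambda=w^2-U^2\ne0$.
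\begin{enumerate}
\item[(i)]
If $4U^2/\lambda$ is a rational number whose denominator is an $n$-th power,
then $\eps(w,U)$ generates the $n$-th power of a fractional ideal of $L$.
\item[(ii)]
If $4U^2/\lambda$ is an algebraic integer, then $\eps(w,U)$ is a unit.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{val} at each prime of $L$.
\end{proof}

The next lemma passes from elements to ideal classes. The factor $96$ lets us
treat even $N$ and roots of unity without separate cases.

\begin{lem}
\label{classes}
Let $n=96N$, and let $K=\Q(\sqrt d)$ be a quadratic field. Suppose
$\eps_1,\eps_2\in K^\times$ satisfy the following conditions:
\begin{enumerate}
\item[(a)]
$(\eps_1)=\fa_1^n$ and $(\eps_2)=\fa_2^n$ for some fractional ideals $\fa_1$
and $\fa_2$;
\item[(b)]
if $x,y\in\Z$ and $\eps_1^x\eps_2^y$ is an $n$-th power in $K$, then $n$
divides $8x$ and $8y$.
\end{enumerate}
Then $d\in\cY_N$.
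\end{lem}

\begin{proof}
Let $\Lambda\subseteq\Z^2$ be the group of pairs $(x,y)$ for which
$\fa_1^x\fa_2^y$ is principal, so that $\Z^2/\Lambda$ embeds in $\Cl(d)$. If
$\fa_1^x\fa_2^y=(\beta)$, then $\eps_1^x\eps_2^y\beta^{-n}$ is a unit, and its
class modulo $n$-th powers of units does not depend on $\beta$. This defines a
homomorphism
$$
\theta:\Lambda\longrightarrow\cO_K^\times/(\cO_K^\times)^n,
$$
and $\ker\theta\subseteq12N\Z^2$ by (b).

If $d<0$ then $\cO_K^\times$ is killed by $12$. Thus
$12\Lambda\subseteq\ker\theta$, so $\Lambda\subseteq N\Z^2$, and
$\Z^2/\Lambda$ maps onto $(\Z/N\Z)^2$.

If $d>0$ then $\theta(2\Lambda)$ lies in the cyclic group generated by a
fundamental unit. Hence $2\Lambda\subseteq\Z z+\ker\theta$ for some
$z\in\Z^2$. Choose a surjective homomorphism $f:\Z^2\to\Z$ with $f(z)=0$. Then
$2f(\Lambda)\subseteq12N\Z$, so $\Z^2/\Lambda$ maps onto $\Z/N\Z$.

Every quotient of a finite abelian group is isomorphic to a subgroup, and the
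lemma follows.
\end{proof}

To verify condition (b) we use Hilbert's irreducibility theorem in the
following form (see Chapter 3 of \cite{Serre}). If $\Omega$ is a finite Galois
extension of $\Q(T)$, then for all $t\in\Q$ outside a thin set the place $T=t$
is unramified and inert in $\Omega$. For such $t$, reduction identifies
$\Gal(\Omega/\Q(T))$ with the Galois group of the residue field over $\Q$.
Finite sets are thin, and thinness is preserved by finite unions and by linear
fractional transformations over $\Q$. A thin set contains $O(X^{1/2}\log X)$
of the positive integers up to $X$.

\begin{prop}
\label{indep}
Suppose $n\ge1$ and $\gamma,\lambda\in\Q^\times$, and suppose that
$\mu=\lambda+4\gamma^2$ is nonzero. For $t\in\Q^\times$ define $U$, $V$, and
$w$ by
\begin{equation}
\label{UV}
U=\gamma(t^n+t^{-n}),\qquad V=\gamma(t^n-t^{-n}),\qquad
w^2=U^2+\lambda=V^2+\mu .
\end{equation}
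Then for all $t$ outside a thin set, $K=\Q(w)$ is a quadratic field, and
$\eps_1=\eps(w,U)$ and $\eps_2=\eps(w,V)$ satisfy condition {\rm (b)} of Lemma
\ref{classes}.
\end{prop}

\begin{proof}
First replace $t$ by a variable $T$, and put $\tau=T^n$. The polynomial
$$
\tau^2w^2=\gamma^2\tau^4+(2\gamma^2+\lambda)\tau^2+\gamma^2
$$
has four distinct nonzero roots, because
$(2\gamma^2+\lambda)^2-4\gamma^4=\lambda\mu\ne0$. It is therefore also
squarefree as a polynomial in $T$, and $w\notin\Qbar(T)$.

The field $k=\Qbar(\tau,w)$ has two places $\infty_\pm$ over $\tau=\infty$, at
which $w/(\gamma\tau)$ takes the value $\pm1$. It has two places $0_\pm$ over
$\tau=0$, at which $w\tau/\gamma$ takes the value $\pm1$. From the identities
$$
\eps_1=\frac{(w+U)^2}{\lambda}=\frac{\lambda}{(w-U)^2},\qquad
\eps_2=\frac{(w+V)^2}{\mu}=\frac{\mu}{(w-V)^2}
$$
we read off the following orders of vanishing.
$$
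\begin{array}{c|rrrr}
 & \infty_+ & \infty_- & 0_+ & 0_- \\ \hline
\tau & -1 & -1 & 1 & 1\\
\eps_1 & -2 & 2 & -2 & 2\\
\eps_2 & -2 & 2 & 2 & -2
\end{array}
$$
Suppose $\eps_1^x\eps_2^y$ is an $n$-th power in $\Qbar(T,w)=k(\tau^{1/n})$.
By Kummer theory, $\eps_1^x\eps_2^y=\tau^cg^n$ with $c\in\Z$ and
$g\in k^\times$. Comparing the orders at $\infty_+$ and $\infty_-$ gives
$n\mid4(x+y)$. Comparing those at $0_+$ and $0_-$ gives $n\mid4(x-y)$. Hence
$n$ divides $8x$ and $8y$.

Now let $\Omega$ be a finite Galois extension of $\Q(T)$ containing $w$ and
all the $n$-th roots of $\eps_1$ and $\eps_2$, and let
$H=\Gal(\Omega/\Q(T,w))$. Take $t\in\Q^\times$ such that the place $T=t$ is
unramified and inert in $\Omega$ and is not a zero of $w$. This excludes only
a thin set. The reductions of $w$ and $-w$ are distinct, so the reduction of
$w$ generates a quadratic field $K$, which is the fixed field of $H$ in the
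residue field.

By Lemma \ref{val}, $\eps_1$ and $\eps_2$ are units at the place over $t$.
Reduction therefore gives an $H$-equivariant bijection from the $n$-th roots
of $\eps_1^x\eps_2^y$ to the $n$-th roots of its value at $t$. If one of the
latter lies in $K$, then one of the former is fixed by $H$ and so lies in
$\Q(T,w)$. As shown above, $n$ then divides $8x$ and $8y$.
\end{proof}

\section{Rational radicands}
\label{rational}

The quantities $U$ and $V$ in \eqref{UV} do not depend on $\lambda$. This
allows us to apply the results of \S\ref{method} to any finite number of
fields at the same time.

\begin{thm}
\label{main}
Suppose $N\ge1$, $a_1,\ldots,a_m\in\Q$, and $S$ is a finite set of places of
$\Q$. Then the set
$$
\{D\in\Q : \text{$D+a_i\in\cY_N$ for $1\le i\le m$}\}
$$
is dense in $\prod_{v\in S}\Q_v$.
\end{thm}

\begin{proof}
Let $\cW$ be a nonempty open subset of $\prod_{v\in S}\Q_v$, and let $n=96N$.
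We choose three rational numbers $e$, $s$, and $t$ in turn.

By weak approximation there is an $e\in\Q\cap\cW$ such that every
$\lambda_i=e+a_i$ is nonzero. Let $S_1$ consist of $2$ and the primes at which
some $\lambda_i$ is not a unit.

Next take $s\in\Q^\times$ so close to $0$ at the places of $S\cup S_1$ that,
with $\gamma=s^n$,
\begin{enumerate}
\item[(a)]
$e+4\gamma^2\in\cW$, and every $\mu_i=\lambda_i+4\gamma^2$ is nonzero;
\item[(b)]
$\gamma^2/\lambda_i\in\Z_p$ for every $i$ and every $p\in S_1$.
\end{enumerate}
Let $S_2$ consist of $S_1$ and the primes at which $s$ or some $\mu_i$ is not
a unit.

For $t\in\Q^\times$ define $U$ and $V$ by \eqref{UV}, and put $D=e+U^2$. Then
$$
D+a_i=U^2+\lambda_i=V^2+\mu_i .
$$
At $t=1$ we have $U=2\gamma$ and $V=0$. So if $t$ is close enough to $1$ at
the places of $S\cup S_2$, then
\begin{enumerate}
\item[(c)]
$D\in\cW$;
\item[(d)]
$t\in1+p\Z_p$ and $4V^2/\mu_i\in\Z_p$ for every $i$ and every $p\in S_2$.
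\end{enumerate}
In particular (c) and (d) hold for $t=1+B/(1+Bk)$, where $B$ is a fixed,
sufficiently divisible positive integer and $k$ is any large integer. Apply
Proposition \ref{indep} to each of the $m$ pairs $(\gamma,\lambda_i)$. The
values of $k$ for which $t$ lies in one of the resulting thin sets form a thin
set. Fix a large integer $k$ outside it.

We claim that the denominators of $4U^2/\lambda_i$ and $4V^2/\mu_i$ are $n$-th
powers. Let $p$ be a prime.

If $p\in S_1$, both numbers are $p$-integral, by (b) and (d).

If $p\in S_2-S_1$, the second number is $p$-integral by (d). Since $p$ is odd,
(d) also shows that $t^n+t^{-n}$ is a unit at $p$. As $\lambda_i$ is a unit at
$p$, we get $v_p(4U^2/\lambda_i)=2nv_p(s)$.

If $p\notin S_2$, then $2$, $\gamma$, $\lambda_i$, and $\mu_i$ are all units
at $p$. Both numbers are then $p$-integral when $v_p(t)=0$, and both have
valuation $-2n|v_p(t)|$ when $v_p(t)\ne0$. This proves the claim.

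Let $w_i=\sqrt{D+a_i}$. By Proposition \ref{indep} the field $\Q(w_i)$ is
quadratic, and $\eps(w_i,U)$ and $\eps(w_i,V)$ satisfy condition (b) of Lemma
\ref{classes}. By the claim and Corollary \ref{power}(i), they also satisfy
condition (a) of that lemma. Thus $D+a_i\in\cY_N$ for every $i$, and
$D\in\cW$.
\end{proof}

\begin{cor}
\label{iizukaQ}
For all positive integers $N$ and $m$ there are infinitely many distinct
tuples \eqref{run}, with $D\in\Q$, of each of the following kinds:
\begin{enumerate}
\item[(i)]
distinct real quadratic fields whose class groups all contain $\Z/N\Z$;
\item[(ii)]
distinct imaginary quadratic fields whose class groups all contain
$(\Z/N\Z)^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $p_0,\ldots,p_m$ be distinct odd primes larger than $m$. The conditions
$v_{p_j}(D+j)=1$ for $0\le j\le m$ are open, as is each of the conditions
$D>0$ and $D<-m$. So we can impose them in Theorem \ref{main}, with the shifts
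$0,\ldots,m$. Then $p_j$ ramifies in $\Q(\sqrt{D+j})$ and in no other field of
the tuple. The primes $p_j$ can be arbitrarily large, so there are infinitely
many tuples.
\end{proof}

When no local conditions are imposed, the real fields can be written down
explicitly.

\begin{cor}
\label{explicit}
Let $n=96N$ and $B=2\prod_{j=1}^m(j+4(m!)^2)$. For all but $O(X^{1/2}\log X)$
of the positive integers $t\le X$ with $t\equiv1\pmod B$, each of the fields
$$
\Q\Bigl(\sqrt{(m!)^2(t^n+t^{-n})^2+j}\,\Bigr),\qquad 1\le j\le m,
$$
is quadratic and has an ideal class of order $N$. The implied constant depends
on $m$ and $N$.
\end{cor}

\begin{proof}
Take $\gamma=m!$ and $\lambda=j$ in \eqref{UV}. Every prime factor of
$2\gamma$ divides $B$, so $t$ is prime to $2\gamma$. Since $\lambda\mid\gamma$
and $\mu\mid t-1$, both $4U^2/\lambda$ and $4V^2/\mu$ have denominator
$t^{2n}$. Now apply Corollary \ref{power}(i), Proposition \ref{indep}, and
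Lemma \ref{classes}.
\end{proof}

\section{Divisibility by 5}
\label{five}

The denominators in Corollary \ref{explicit} come from the parameter $t$. In
this section we replace it by a unit of $\Q(\sqrt5)$. The two elements are
then conjugate units in an extension of the quadratic field, and we return to
the quadratic field by reflection.

Let $\zeta=e^{2\pi i/5}$, $\varpi=1-\zeta$, $\xi=\zeta-\zeta^{-1}$, and
$\phi=(1+\sqrt5)/2$. Let $\sigma$ be the automorphism of $\Q(\zeta)$ with
$\sigma\zeta=\zeta^2$. Then
\begin{equation}
\label{cyc}
\xi^2=-\sqrt5\,\phi,\qquad \sigma\sqrt5=-\sqrt5,\qquad
\sigma\phi=-\phi^{-1},\qquad \sigma\xi=\phi^{-1}\xi .
\end{equation}
The elements $\xi$, $\sqrt5$, and $5$ are unit multiples of $\varpi$,
$\varpi^2$, and $\varpi^4$, respectively. For odd $M$, the Fibonacci number
$F_M$ satisfies $\sqrt5F_M=\phi^M+\phi^{-M}$. An imaginary quadratic field
$K$ is not contained in $\Q(\zeta)$, so we may regard $\sigma$ as a generator
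of $\Gal(K(\zeta)/K)$.

The following reflection argument is classical.

\begin{lem}
\label{reflect}
Suppose $K$ is an imaginary quadratic field, $L=K(\zeta)$, and $\eta$ is a
unit of $L$ that is not a fifth power in $L$. If
$\eta\equiv1\pmod{\varpi^5}$ and $\sigma(\eta)=\beta^5\eta^2$ for some
$\beta\in L$, then $5$ divides the class number of $K$.
\end{lem}

\begin{proof}
Let $y^5=\eta$, so that $L(y)/L$ is cyclic of degree $5$. The generator
$(y-1)/\varpi$ is a root of the monic polynomial
$\varpi^{-5}((1+\varpi X)^5-\eta)\in\cO_L[X]$. The derivative at this root is
the unit $5\varpi^{-4}y^4$, so $L(y)/L$ is unramified.

We can extend $\sigma$ to $L(y)$ by $y\mapsto\beta y^2$, and this extension
commutes with the $L$-automorphism $y\mapsto\zeta y$. Hence $L(y)/K$ is
abelian of degree $20$. Its ramification indices divide $[L:K]=4$, so its
subextension of degree $5$ over $K$ is unramified. The lemma follows by class
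field theory.
\end{proof}

Call a nonzero $\alpha\in\Z[\phi]$ \emph{admissible} if it divides
$4(\phi^{M_0}+1)$ for some odd positive integer $M_0$, and call such an $M_0$
an \emph{exponent} for $\alpha$. Every odd multiple of an exponent is again an
exponent. Finitely many admissible elements therefore have a common exponent.

\begin{prop}
\label{fib}
Suppose $a$ and $r$ are nonzero integers, and $g$ is a common divisor of $a$
and $r^2$ with $5\nmid a/g$. Suppose that
$$
\alpha=(a+10r^2\sqrt5)/g
$$
is admissible, with exponent $M_0$. Then for all sufficiently large odd
multiples $M$ of $M_0$, the integer $d=a-25r^2F_M$ is negative and
$5\mid h(d)$. Each field $\Q(\sqrt d)$ occurs for only finitely many $M$.
\end{prop}

\begin{proof}
Take $M$ large enough that $d<0$. Put $w=\sqrt d$, $K=\Q(w)$, $L=K(\zeta)$,
and $x=\phi^{(M-1)/2}$. Define
\begin{equation}
\label{UV5}
U=\sqrt5\,r\xi\,(x+\phi^{-1}x^{-1}),\qquad
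V=\sqrt5\,r\xi\,(x-\phi^{-1}x^{-1}).
\end{equation}
Using \eqref{cyc} we find that $\sigma U=\pm V$, that $\sigma^2U=-U$, and that
\begin{equation}
\label{w5}
w^2=a-5\sqrt5\,r^2(\phi x^2+\phi^{-1}x^{-2})=U^2+\lambda=V^2+\sigma\lambda,
\end{equation}
where $\lambda=a+10r^2\sqrt5=g\alpha$. Let
$$
\eps=\eps(w,U),\qquad \eta=\eps^2\sigma(\eps)=\eps(w,U)^2\eps(w,V)^{\pm1}.
$$
We will check that $\eta$ satisfies the hypotheses of Lemma \ref{reflect}.

Since $\sigma^2\eps=\eps^{-1}$, we have $\sigma(\eta)=\eps^{-5}\eta^2$. Write
$U=rU_0$, where
$$
U_0=\sqrt5\,\xi\,\phi^{-1}x^{-1}(\phi^M+1)\in\varpi^3\Z[\zeta].
$$
As $g\mid r^2$ and $\alpha\mid4(\phi^M+1)$, the quotient $4U^2/\lambda$ is an
algebraic integer. By Corollary \ref{power}(ii), $\eps$ is a unit, and hence
so is $\eta$.

Next we prove that $\eta\equiv1\pmod{\varpi^5}$. Our hypothesis gives
$v_5(a)=v_5(g)\le v_5(r^2)$. Thus $v_5(d)=v_5(a)$, and $r/w$ is integral at
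every prime of $L$ above $5$. Locally at such a prime,
$$
\eps=\frac{1+(r/w)U_0}{1-(r/w)U_0}\equiv1+\frac{2r}{w}U_0\pmod{\varpi^6},
$$
and the same holds for $\sigma(\eps)$ with $\sigma U_0$ in place of $U_0$.
Therefore
$$
\eta\equiv1+\frac{2r}{w}Y\pmod{\varpi^6},\qquad\text{where }
Y=2U_0+\sigma U_0\in\varpi^3\Z[\zeta].
$$
Suppose that $Y$ is exactly divisible by $\varpi^j$, with $j=3$ or $4$. Since
$\sigma(\varpi)/\varpi\equiv2\pmod\varpi$ and $\sigma$ acts trivially on
$\Z[\zeta]/(\varpi)=\Z/5\Z$, we have $\sigma(Y)/Y\equiv2^j\pmod\varpi$. On the
other hand $\sigma Y-2Y=-5U_0$ is divisible by $\varpi^7$, so
$\sigma(Y)/Y\equiv2\pmod\varpi$. Neither $2^3$ nor $2^4$ is $2$ modulo $5$.
Hence $\varpi^5\mid Y$, and the congruence follows.

To see that $\eta$ is not a fifth power when $M$ is large, regard $x$ as a
variable in \eqref{UV5} and \eqref{w5}. Then $x^2w^2$ is a quartic polynomial
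$P(x)$, and its roots are nonzero and distinct because $a^2\ne500r^4$. So
\eqref{w5} defines a curve $E$ of genus one over $\Q(\zeta)$, with four
geometric points over $x=0$ and $x=\infty$. By Lemma \ref{val}, the functions
$\eps(w,U)$ and $\eps(w,V)$ have order $\pm2$ at these four points and order
$0$ elsewhere. For either choice of sign in its definition, $\eta$ thus has
order $\pm2$ or $\pm6$ at each of the four points. The cover $C\to E$ given by
$y^5=\eta$ is therefore totally ramified over these points and unramified
elsewhere. It follows that $C$ is geometrically irreducible of genus $9$.

The curve $C$ has the involution $\iota:(x,w,y)\mapsto(x,-w,1/y)$. Its fixed
points lie over the four zeros of $w$. At each of these $\eta=-1$, and there
is exactly one fixed point above it, given by $y=-1$. By the Riemann--Hurwitz
formula, $C/\iota$ has genus $4$.

Now return to $x=\phi^{(M-1)/2}$, and suppose that $\eta=y^5$ with $y\in L$.
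The norm of $\eta$ to $\Q(\zeta)$ is $1$, so after multiplying $y$ by a power
of $\zeta$ we may assume that the norm of $y$ is $1$. Then the nontrivial
automorphism of $L/\Q(\zeta)$ acts on the point $(x,w,y)$ of $C$ as $\iota$
does. The image of this point in $C/\iota$ is thus rational over $\Q(\zeta)$,
and it determines $x$. A curve of genus at least two has only finitely many
points over a number field, by Faltings' theorem \cite{Faltings}. So $\eta$ is
a fifth power for only finitely many $M$, and Lemma \ref{reflect} gives
$5\mid h(d)$ for all the others.

Finally, if $\Q(\sqrt d)=\Q(\sqrt\delta)$ with $\delta$ a fixed squarefree
integer, then $P(x)=\delta z^2$ with $x,z\in\Z[\phi]$. Since $P$ has four
distinct roots, this equation has finitely many solutions by Siegel's theorem
(Theorem IX.4.3 of \cite{Silverman}).
\end{proof}

The next lemma supplies admissible elements.

\begin{lem}
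\label{adm}
Let $q$ be a prime number.
\begin{enumerate}
\item[(i)]
If $q\equiv3\pmod4$, $\alpha\in\Z[\phi]$ has norm $\pm q$, and $-\phi$ is a
square modulo $\alpha$, then $\alpha$ and $4\alpha$ are admissible with
exponent $(q-1)/2$.
\item[(ii)]
If $q=5y^2-x^2$, where $x\equiv1\pmod4$ and $y$ is a positive multiple of $4$,
then $x+y\sqrt5$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $(-\phi)^{(q-1)/2}\equiv1\pmod\alpha$ with $(q-1)/2$ odd, so
$\alpha$ divides $\phi^{(q-1)/2}+1$.

In (ii) the integers $x$ and $y$ are coprime, and $q\equiv7\pmod8$. Modulo
$x+y\sqrt5$ we have $\sqrt5\equiv-x/y$, so $-\phi\equiv(x-y)/(2y)$. Now
$(\frac2q)=1$, and for each odd prime $p\mid y$ quadratic reciprocity gives
$(\frac pq)=(\frac{-q}p)=(\frac{x^2}p)=1$. Hence $(\frac{2y}q)=1$. The integer
$c=x-y$ is prime to $2y$ and is $1$ modulo $4$, and $q\equiv4y^2\pmod c$.
Hence $(\frac cq)=(\frac q{|c|})=1$. Thus $-\phi$ is a square modulo
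$x+y\sqrt5$, and (i) applies.
\end{proof}

We can now prove Iizuka's conjecture for imaginary fields when $\ell=5$ and
$m=2$.

\begin{thm}
\label{triple}
Suppose $M$ is a sufficiently large odd multiple of $6225$, and let
$D=-25F_M-2$. Then the class numbers of
$$
\Q(\sqrt D),\quad \Q(\sqrt{D+1}),\quad \Q(\sqrt{D+2})
$$
are all divisible by $5$. Infinitely many distinct triples arise in this way.
\end{thm}

\begin{proof}
We use Proposition \ref{fib} with $r=g=1$. For $a=-2$ we have $\alpha=4\beta$,
where $\beta=(-1+5\sqrt5)/2$ has norm $-31$. Modulo $\beta$ we find
$\sqrt5\equiv25$ and $-\phi\equiv18\equiv7^2$. For $a=-1$ the element
$\alpha=-1+10\sqrt5$ has norm $-499$. Modulo $\alpha$ we find $\sqrt5\equiv50$
and $-\phi\equiv224=2^5\cdot7$, which is a square because
$(\frac2{499})=(\frac7{499})=-1$. By Lemma \ref{adm}(i), the two elements
$\alpha$ are admissible with exponents $15$ and $249$. Both exponents divide
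$6225=3\cdot25\cdot83$, so Proposition \ref{fib} gives the assertions about
the first two fields, and gives infinitely many triples.

The third field is $\Q(\sqrt{-F_M})$. Kishi \cite{Kishi} proved that its class
number is divisible by $5$ for every positive $M\equiv25\pmod{50}$.
\end{proof}

\section{Progressions}
\label{progressions}

We now give applications to integral radicands in arithmetic progressions of
arbitrary length. The first comes from clearing denominators in
\S\ref{rational}.

\begin{thm}
\label{ap}
For all positive integers $N$ and $m$ there are infinitely many progressions
$$
d,\ d+c^2,\ \ldots,\ d+mc^2 \qquad (c,d\in\Z,\ c\ne0)
$$
of positive integers in $\cY_N$, and infinitely many such progressions of
negative integers in $\cY_N$. In each case they define infinitely many
distinct tuples of fields.
\end{thm}

\begin{proof}
Take $D$ as in Corollary \ref{iizukaQ}, let $c$ be its denominator, and put
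$d=c^2D$. Then $\Q(\sqrt{d+jc^2})=\Q(\sqrt{D+j})$.
\end{proof}

The common difference in Theorem \ref{ap} varies with the progression, while
in the conjecture of Krishnamoorthy and Muneeswaran it is fixed. For
divisibility by $5$ we can fix it by using the following extension of the
Green--Tao theorem, which we state only for $\Z[\phi]$. For $u,v\in\Z$ put
$\|u+v\phi\|=\max\{|u|,|v|\}$, and for $A\subseteq\Z[\phi]$ put
$A(T)=\#\{\alpha\in A:\|\alpha\|\le T\}$.

\begin{thm}[Kai, Mimura, Munemasa, Seki, Yoshino \cite{KMMSY}]
\label{constellation}
Let $\mathcal P$ be the set of prime elements of $\Z[\phi]$. Suppose
$A\subseteq\mathcal P$ and $\limsup_{T\to\infty}A(T)/\mathcal P(T)>0$. Then
for every finite set $\Sigma\subset\Z[\phi]$ there are $\alpha\in\Z[\phi]$ and
a positive integer $k$ such that $\alpha+k\Sigma\subseteq A$.
\end{thm}

\begin{thm}
\label{weak5}
For every $m\ge1$ there is a positive integer $b$ for which there are
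infinitely many distinct tuples of imaginary quadratic fields
$$
\Q(\sqrt D),\ \Q(\sqrt{D+b}),\ \ldots,\ \Q(\sqrt{D+mb}),\qquad D\in\Z,
$$
with all class numbers divisible by $5$.
\end{thm}

\begin{proof}
Let $A$ be the set of $\alpha\in\Z[\phi]$ such that $\alpha\equiv1\pmod{40}$,
$\alpha>0>\sigma\alpha$, and $|\Nm\alpha|$ is a prime number. Each
$\alpha\in A$ has the form $x+y\sqrt5$, where $x\equiv1\pmod{20}$, $y$ is a
positive multiple of $20$, and $5y^2-x^2$ is prime. By Lemma \ref{adm}(ii),
every element of $A$ is admissible.

We check that Theorem \ref{constellation} applies to $A$. Consider the narrow
ray class modulo $40$ of the ideal $(1+40\phi)$. Every ideal of prime norm in
this class has a generator $\alpha\in A$. By the prime ideal theorem for ray
classes, the number of such ideals of norm at most $X$ is $\gg X/\log X$ for
large $X$. The totally positive units congruent to $1$ modulo $40$ have finite
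index in the unit group, so $\alpha$ can be chosen with
$\|\alpha\|\ll|\Nm\alpha|^{1/2}$. Hence $A(T)\gg T^2/\log T$ for large $T$. In
the other direction, a prime ideal $\fp$ that has a generator with
$\|\alpha\|\le T$ has norm at most $3T^2$, and it has
$O(1+\log(3T^2/\Nm\fp))$ such generators. Summing over dyadic ranges of
$\Nm\fp$ gives $\mathcal P(T)\ll T^2/\log T$.

Taking $\Sigma=\{0,1,\ldots,m\}$, we obtain integers $x$, $y$, and $k>0$ such
that
$$
\alpha_j=x+jk+y\sqrt5\in A\qquad(0\le j\le m).
$$
Put $r=y/10$, $b=rk$, and $a_j=r(x+jk)$. Then $r$ is a common divisor of $a_j$
and $r^2$, the integer $a_j/r$ is prime to $5$, and
$(a_j+10r^2\sqrt5)/r=\alpha_j$. Let $M$ run over the large odd multiples of a
common exponent of $\alpha_0,\ldots,\alpha_m$, and put $D=rx-25r^2F_M$. Then
$D+jb=a_j-25r^2F_M$, and the theorem follows from Proposition \ref{fib} with
$g=r$.
\end{proof}

To take $b=1$ we need primes of a more restricted shape. Their existence
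follows from a standard conjecture \cite{SchinzelSierpinski}.

\begin{conj}[Schinzel's Hypothesis H]
\label{hypH}
Suppose $f_1,\ldots,f_m\in\Z[T]$ are irreducible nonconstant polynomials with
positive leading coefficients, and no prime divides $f_1(t)\cdots f_m(t)$ for
every $t\in\Z$. Then there are infinitely many positive integers $t$ for which
all the $f_j(t)$ are prime.
\end{conj}

\begin{thm}
\label{cond5}
If Conjecture \ref{hypH} holds, then Iizuka's conjecture (with $D\in\Z$) holds
for imaginary quadratic fields, for $\ell=5$ and every $m$.
\end{thm}

\begin{proof}
Let $B=2(m+1)!$, and for $1\le j\le m+1$ put $c_j=10B^2/j$ and
$f_j(T)=5c_j^2T^4-1$. The number $1/(c_j\sqrt5)$ has negative norm, so it is
not a square in $\Q(\sqrt5)$. Its square root is a root of $f_j$ of degree
$4$, so $f_j$ is irreducible. Also $f_j(0)=-1$. Conjecture \ref{hypH}
therefore gives a positive integer $t$ for which every $f_j(t)$ is prime. With
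$r=Bt$, the elements
$$
(j+10r^2\sqrt5)/j=1+c_jt^2\sqrt5\qquad(1\le j\le m+1)
$$
are admissible by Lemma \ref{adm}(ii). Let $M$ run over the large odd
multiples of a common exponent, put $D=1-25r^2F_M$, and apply Proposition
\ref{fib} with $a=g=j$ for each $j$.
\end{proof}

\begin{rem}
The proof uses only one value of $t$. For a given $m$, the conclusion of
Theorem \ref{cond5} becomes unconditional as soon as one such value is found.
\end{rem}

\section{Remarks and questions}

\begin{prob}
\label{fixedb}
For a prime $\ell\ge7$, find a positive integer $b$ and infinitely many
integers $D$ such that $\ell$ divides $h(D+jb)$ for $0\le j\le3$.
\end{prob}

\begin{rem}
Theorem \ref{ap} solves Problem \ref{fixedb} if $b$ may depend on $D$. The
method of \S\ref{five} uses the fact that the real subfield of $\Q(\zeta)$ is
quadratic, so that its two embeddings can be matched with the two points at
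infinity of a conic. We do not know a substitute for this when $\ell\ge7$.
\end{rem}

\begin{rem}
The denominator of $D$ in Corollary \ref{iizukaQ} can be restricted in two
ways. By Theorem \ref{main}, it can be made prime to any given integer. For
real fields it can be made a power of a single prime. Indeed, the exceptional
set in Corollary \ref{explicit} is too small to contain all the large primes
$t\equiv1\pmod B$.
\end{rem}

\begin{prob}
Extend Theorem \ref{main} from the shifts $D+a_i$ to arbitrary linear
polynomials $b_iD+a_i$ with $b_i\ne0$.
\end{prob}

\end{document}
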